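\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\seq}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{A direct route from Cousin's lemma to transfinite recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrett, Downey and Greenberg proved that, over $\RCA$, Cousin's lemma for Baire class~2 gauges implies $\ATR$. We give a short proof that stays on the unit interval, writes the gauge down as an explicit double limit, and uses no computability theory. We also include brief proofs of the other implications in their classification, with no additional induction in the Borel case.
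\end{abstract}

\maketitle

\section{Introduction}

The gauge integral of Kurzweil and Henstock is obtained from Riemann's by letting the permitted length of an interval in a tagged partition depend on its tag. The dependence is given by a \emph{gauge}, a function $\delta\colon[0,1]\to\R^+$. For the definition to have content, every gauge must admit a partition that respects it. This is Cousin's lemma \cite{Cousin}. In covering form, it says that finitely many of the intervals $(x-\delta(x),x+\delta(x))$ suffice to cover $[0,1]$.

Normann and Sanders studied the lemma for arbitrary gauges in higher-order arithmetic. Among other things, they showed that it yields transfinite recursion when combined with a functional for arithmetical comprehension \cite{NS1,NS2}. Barrett, Downey and Greenberg \cite{BDG} took up the question in second-order arithmetic, where gauges have to be coded. Their main theorem is the following reversal.
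\begin{itemize}
\item Over $\RCA$, Cousin's lemma for Baire class~2 gauges implies $\ATR$.
\end{itemize}
Their proof transfers the problem to Cantor space and regards each point as an attempt to iterate the Turing jump. The first error in the attempt determines a $\Delta^0_3$ function, which a general result converts into a Baire class~2 gauge. A finite cover is then refuted using the definable cut of levels at which the iterated jump exists.

We keep their idea of looking at the first error, and dispense with the other steps. In place of the jump we use the rule for solving a game: a position is lost exactly when no move leads to a lost position. The digits of $x\in[0,1]$ are read as claims about positions, and
\begin{quote}
$\delta(x)$ is the distance that $x$ must travel to correct its first wrong digit.
\end{quote}
Measuring errors by distances has two advantages. A point with meaningless digits is treated like any other, so there is no transfer between spaces. Also, the gauge has a formula which displays its Baire class, so there is no need to compare the Baire and arithmetical hierarchies. The point missed by a purported cover is a rational number, read off from the centres.

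The whole proof consists of Theorem~\ref{thm:aca} and Section~\ref{sec:two}. The only reversal that it quotes is the one from the monotone convergence theorem to $\ACA$.

For completeness we also prove the remaining implications, on which the main proof does not depend. Together they give, over $\RCA$:
\begin{itemize}
\item Cousin's lemma is equivalent to $\WKL$ for continuous gauges, to $\ACA$ for Baire class~1 gauges, and to $\ATR$ for Baire class~2 or Borel gauges.
\end{itemize}
These equivalences are from \cite{BDG}, except that the Borel case is proved there with $\Delta^1_2$-induction, whose necessity is left open. It can be avoided by using numerical choice. Sanders and Taranovsky \cite{ST} have recently connected numerical choice with Cousin's lemma, and we claim no priority for this observation.

\section{Gauges and covers}

We follow \cite{Simpson} for subsystems of second-order arithmetic, and \cite{BDG} for the formalisation of Cousin's lemma. We write $B(p,r)$ for $(p-r,p+r)$, and $d(x,A)$ for the distance from $x$ to $A$.

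\begin{definition}
A \emph{$\delta$-fine cover} is a finite list of centres $p_j\in[0,1]$ and radii $0<r_j\le\delta(p_j)$ such that the balls $B(p_j,r_j)$ cover $[0,1]$. \emph{Cousin's lemma} for a class of gauges asserts that each gauge $\delta$ in the class has a $\delta$-fine cover.
\end{definition}

A tagged partition that is fine for $\delta/2$ gives a $\delta$-fine cover: use the tags as centres and twice the lengths as radii. So the reversals below apply to the partition form of the lemma too.

A \emph{Baire class~1} function $f$ is coded by a pointwise Cauchy sequence $\seq{f_n}$ of continuous functions. In $\RCA$ the limits need not exist, so comparisons refer to the sequence. Thus $f(x)<r$ means that for some $s<r$ we have $f_n(x)<s$ for all large~$n$. The relation $f(x)>r$ is defined symmetrically, and $r\le f(x)$ means that $f(x)<r$ fails.

A \emph{Baire class~2} function is coded by a sequence of Baire class~1 codes which is pointwise Cauchy in the corresponding sense \cite[Definition~6.1]{BDG}. We need only two features of this definition. First, repeating a Baire class~1 code gives a Baire class~2 code for the same function. Second, in $\ACA$ all the limits exist, so a Baire class~2 code is just a double sequence $\seq{f_{n,s}}$ of continuous functions for which $\lim_n\lim_s f_{n,s}(x)$ exists at every~$x$.

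\section{The Borel case}

In $\ATR$ a Borel function $\delta$ has a value at each point, and the relation $r<\delta(x)$ is $\Sigma^1_1$. We use two choice principles that are provable in $\ATR$.
\begin{itemize}
\item \emph{$\Sigma^1_1$ choice} \cite[Theorem~V.8.3]{Simpson}: if $\varphi$ is $\Sigma^1_1$ and $\forall n\,\exists X\,\varphi(n,X)$, then there is a sequence $\seq{X_n}$ with $\forall n\,\varphi(n,X_n)$.
\item \emph{Numerical choice} (\cite[Lemma~VIII.4.7]{Simpson}; see also \cite[Theorem~2.3]{ST}): if $\varphi$ is $\Pi^1_1$ and $\forall n\,\exists k\,\varphi(n,k)$, then there is a function $g$ with $\forall n\,\varphi(n,g(n))$.
\end{itemize}
These suffice for the classical proof of the Lebesgue number lemma.

\begin{proposition}[$\ATR$]\label{prop:borel}
Every Borel gauge $\delta$ has a $\delta$-fine cover.
\end{proposition}

\begin{proof}
Call a closed dyadic interval $I\subseteq[0,1]$ \emph{small} if $I\subseteq B(x,r)$ for some $x\in[0,1]$ and some rational $r$ with $0<r<\delta(x)$. This is a $\Sigma^1_1$ property. If for some $n$ all the dyadic intervals of length $2^{-n}$ are small, then $\Sigma^1_1$ choice collects witnesses, and these form a $\delta$-fine cover.

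Otherwise, numerical choice gives a sequence of dyadic intervals $I_n$ of length $2^{-n}$, none of them small. Their left endpoints have a cluster point $x$, by the Bolzano--Weierstrass theorem. Take a rational $r$ with $0<r<\delta(x)$. Then $B(x,r)$ contains some $I_n$, a contradiction.
\end{proof}

\section{The continuous case}

The reversal here is that of \cite[Theorem~4.2]{BDG}, with a supremum in place of a sum.

\begin{proposition}[$\RCA$]
Cousin's lemma for continuous gauges is equivalent to $\WKL$.
\end{proposition}

\begin{proof}
By \cite[Theorem~IV.1.2]{Simpson}, $\WKL$ holds if and only if every sequence of open intervals covering $[0,1]$ has a finite subcover. If $\delta$ is a continuous gauge, the balls $B(q,\delta(q))$ with $q\in[0,1]$ rational form such a sequence, and a finite subcover is $\delta$-fine.

Conversely, let the open intervals $U_n$ cover $[0,1]$. Put
\[
\delta(x)=\sup_n\, 2^{-n-1}\min\{1,d(x,\R\setminus U_n)\}.
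\]
The finite maxima converge uniformly at rate $2^{-n}$, so $\delta$ has a code as a continuous function, and it is positive. If $0<r\le\delta(p)$, then some term at $p$ exceeds $r/2$. So for some $n$ we have $d(p,\R\setminus U_n)>r$, and hence $B(p,r)\subseteq U_n$. By $\Sigma^0_1$ bounding, a $\delta$-fine cover therefore yields a finite subcover of $\seq{U_n}$.
\end{proof}

\section{Baire class 1}

As in \cite[Proposition~5.4]{BDG}, the upper bound improves because witnesses can be sought in closed sets.

\begin{proposition}[$\ACA$]\label{prop:one}
Every Baire class~1 gauge $\delta$ has a $\delta$-fine cover.
\end{proposition}

\begin{proof}
Let $\seq{\delta_n}$ code $\delta$. Now call $I$ small if, for some $m$ and some rational $r>0$, the closed set
\[
\{x\in[0,1] : I\subseteq[x-r,x+r]\text{ and }\delta_n(x)\ge 2r\text{ for all }n\ge m\}
\]
is nonempty. A point $x$ of this set gives a ball $B(x,2r)\supseteq I$ with $2r\le\delta(x)$. Nonemptiness of a closed subset of $[0,1]$ is an arithmetical property, and the least point of such a set is arithmetically definable from its code. So $\ACA$ makes both choices in the proof of Proposition~\ref{prop:borel}, and that proof goes through, with $2r<\delta(x)$ in the last step.
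\end{proof}

The reversal is the first step of our main proof. Up to a factor of $2$, the gauge is the one in \cite[Theorem~5.5]{BDG}.

\begin{theorem}[$\RCA$]\label{thm:aca}
If every Baire class~1 gauge has a fine cover, then $\ACA$ holds.
\end{theorem}

\begin{proof}
If $\ACA$ fails, there is an increasing sequence $\seq{z_n}$ in $[0,1]$ with no limit \cite[Theorem~III.2.2]{Simpson}. By $\Sigma^0_1$-induction it cannot keep increasing by a fixed positive amount, so it is Cauchy. Hence the functions $\delta_n(x)=|x-z_n|/2$ code a Baire class~1 function $\delta$. It is positive, because no $x$ is the limit of $\seq{z_n}$.

Suppose that the balls $B(p_j,r_j)$ form a $\delta$-fine cover. Choose $\epsilon>0$ below every $r_j$, then $n$ with $z_k-z_n<\epsilon$ for all $k\ge n$, and then $j$ with $|p_j-z_n|<r_j$. For all $k\ge n$,
\[
\delta_k(p_j)<(r_j+\epsilon)/2<r_j.
\]
So $\delta(p_j)<r_j$, a contradiction.
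\end{proof}

\section{Baire class 2}\label{sec:two}

We begin by putting transfinite recursion in a form with a single rule.

\begin{definition}
A \emph{game} consists of a well-ordering $\prec$ of a set $V\subseteq\N$ of \emph{positions}, and a sequence of sets $D_v\subseteq\{w\in V: w\prec v\}$ for $v\in V$. We think of $D_v$ as the set of \emph{moves} from $v$. A \emph{kernel} is a set $K\subseteq V$ such that, for all $v\in V$,
\[
v\in K\iff D_v\cap K=\emptyset.
\]
\end{definition}

The next lemma is folklore: the truth of a formula is decided by the usual game on its subformulas. For close relatives see the treatment of determinacy in \cite[\S V.8]{Simpson} and of Borel codes in \cite{DFSW}; for kernels as a logical normal form see \cite{BGW}. We prove it directly from the definition of $\ATR$.

\begin{lemma}[$\ACA$]\label{lem:kernel}
If every game has a kernel, then $\ATR$ holds.
\end{lemma}

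\begin{proof}
Fix an arithmetical formula $\theta(n,Y)$, possibly with parameters, and a well-ordering $\alpha$. We need $Y\subseteq\N\times\alpha$ such that, for all $n$ and all $\beta\in\alpha$,
\[
(n,\beta)\in Y\iff\theta(n,Y^\beta),\qquad\text{where }Y^\beta=\{(m,\gamma)\in Y:\gamma<_\alpha\beta\}.
\]
Up to logical equivalence, $\theta$ is built from formulas $t\notin Y$ and formulas not mentioning $Y$ by the operations $\neg(\psi\vee\chi)$ and $\neg\exists k\,\psi(k)$.

Take a least position $\top$, with no moves. The other positions are the pairs $(\beta,\varphi)$, where $\beta\in\alpha$ and $\varphi$ is a formula in the construction of $\theta$, with values assigned to its free number variables. From $(\beta,\varphi)$ one may move:
\begin{itemize}
\item to $(\beta,\psi)$ or $(\beta,\chi)$, if $\varphi$ is $\neg(\psi\vee\chi)$;
\item to any $(\beta,\psi(k))$, if $\varphi$ is $\neg\exists k\,\psi(k)$;
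\item to $(\gamma,\theta(m))$, if $\varphi$ is $t\notin Y$ and $t$ has value $(m,\gamma)$ with $\gamma<_\alpha\beta$;
\item to $\top$, if $\varphi$ does not mention $Y$ and is false.
\end{itemize}
(We treat formulas not mentioning $Y$ as indecomposable.) Order the pairs by $\beta$, then by the length of the underlying formula, then by code. This is a well-ordering in which all moves go down, and the game exists by arithmetical comprehension.

Given a kernel $K$, let $Y=\{(m,\gamma):(\gamma,\theta(m))\in K\}$. By external induction on the finitely many formulas in the construction, $(\beta,\varphi)\in K$ if and only if $\varphi$ is true of $Y^\beta$. For $\varphi=\theta(n)$ this is what we need.
\end{proof}

Points will make their claims through their base~4 digits. For $v\in\N$ and $i\in\{0,1\}$, let
\[
A_v^i=\bigcup\Big\{\Big[\frac{k}{4^{v+1}},\frac{k+1}{4^{v+1}}\Big] : 0\le k<4^{v+1},\ k\equiv 2i \pmod 4\Big\}.
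\]
These finite unions of closed intervals have two evident properties:
\begin{enumerate}[label=(\alph*)]
\item $A_v^0$ and $A_v^1$ are disjoint;
\item for finite $F\subseteq\N$, the rational $y_F=\sum_{v\in F}2\cdot4^{-v-1}$ lies in $A_v^1$ when $v\in F$, and in $A_v^0$ when $v\notin F$.
\end{enumerate}
Informally, the points of $A_v^1$ claim that $v$ is in the kernel, and those of $A_v^0$ claim that it is not. A point in neither set will simply be wrong about $v$.

\begin{theorem}[$\RCA$]\label{thm:main}
If every Baire class~2 gauge has a fine cover, then $\ATR$ holds.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:aca} gives $\ACA$. By Lemma~\ref{lem:kernel}, it is enough to derive a contradiction from a game with no kernel. Below, $v$ and $w$ range over its positions, and $<$ is the usual order of $\N$.

\smallskip
\emph{The gauge.} For $x\in[0,1]$ put
\[
b_v(x)=\begin{cases}1&\text{if $x\in A_w^0$ for all $w\in D_v$,}\\ 0&\text{otherwise,}\end{cases}
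\qquad\qquad
e_v(x)=d\big(x,A_v^{b_v(x)}\big)\in[0,1].
\]
Say that $x$ \emph{errs} at $v$ if $e_v(x)>0$. If $x$ does not err at $w$, then by (a) we have $x\in A_w^0$ exactly when $b_w(x)=0$. So if $x$ errs at no $w\prec v$, then
\begin{equation}\label{eq:rule}
b_v(x)=1\iff b_w(x)=0\text{ for all }w\in D_v.
\end{equation}
Every $x$ therefore errs somewhere, since otherwise $\{v:b_v(x)=1\}$ would be a kernel. By arithmetical comprehension $x$ has a $\prec$-first error $u(x)$. Let
\[
\delta(x)=e_{u(x)}(x)>0.
\]

\smallskip
\emph{It is of Baire class~2.} With $\max\emptyset=0$, define
\begin{equation}\label{eq:outer}
\delta_n(x)=\max_{v<n}\ e_v(x)\prod_{w<n,\ w\prec v}\big(1-e_w(x)\big)^n.
\end{equation}
Once $n>u(x)$, the terms with $v\prec u(x)$ vanish, the term with $v=u(x)$ is $\delta(x)$, and the remaining terms are at most $(1-\delta(x))^n$. So $\delta_n(x)=\delta(x)$ for all large $n$. Next,
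\begin{align}
e_v(x)&=b_v(x)\,d(x,A_v^1)+\big(1-b_v(x)\big)\,d(x,A_v^0),\label{eq:e}\\
b_v(x)&=\lim_s\prod_{w<s,\ w\in D_v}\big(1-d(x,A_w^0)\big)^s.\label{eq:inner}
\end{align}
Substitute the $s$th product in \eqref{eq:inner} for $b_v$ in \eqref{eq:e}, and the result for $e_v$ in \eqref{eq:outer}. This gives a function $\delta_{n,s}$ built from piecewise linear functions by finitely many sums, products and maxima. So it has a continuous code, uniformly in $n$ and $s$. Since \eqref{eq:outer} involves only finitely many positions, $\lim_s\delta_{n,s}(x)=\delta_n(x)$. Thus $\seq{\delta_{n,s}}$ is a Baire class~2 code for $\delta$.

\smallskip
\emph{It has no fine cover.} If $p$ and $q$ have the same first error $u$, then $b_u(p)=b_u(q)$. Otherwise there would be a $\prec$-least $v\preceq u$ with $b_v(p)\ne b_v(q)$, contrary to \eqref{eq:rule}.

Now take finitely many centres $p_j$, and write $u_j=u(p_j)$ and $i_j=b_{u_j}(p_j)$. We have just seen that $u_j=u_k$ implies $i_j=i_k$. So for $F=\{u_j:i_j=1\}$, property (b) gives $y_F\in A_{u_j}^{i_j}$ for every $j$. Hence
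\[
|y_F-p_j|\ \ge\ d\big(p_j,A_{u_j}^{i_j}\big)\ =\ \delta(p_j)
\]
for every $j$. No balls $B(p_j,r_j)$ with $r_j\le\delta(p_j)$ can cover $y_F$, and this contradicts Cousin's lemma.
\end{proof}

\begin{remark}
The two limits use the same device: a high power of a product tests whether countably many functions all vanish. The inner limit \eqref{eq:inner} applies the rule of the game at one position, and the outer limit suppresses every error but the first. One limit cannot suffice in general, by Proposition~\ref{prop:one}, because $\ACA$ does not prove $\ATR$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BDG}
J.~M. Barrett, R.~G. Downey and N.~Greenberg, \emph{Cousin's lemma in second-order arithmetic}, Proc. Amer. Math. Soc. Ser. B \textbf{9} (2022), 111--124. Statement numbers refer to the May 2021 version, arXiv:2105.02975.

\bibitem{BGW}
M.~Bezem, C.~Grabmayer and M.~Walicki, \emph{Expressive power of digraph solvability}, Ann. Pure Appl. Logic \textbf{163} (2012).

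\bibitem{Cousin}
P.~Cousin, \emph{Sur les fonctions de $n$ variables complexes}, Acta Math. \textbf{19} (1895), 1--61.

\bibitem{DFSW}
D.~Dzhafarov, S.~Flood, R.~Solomon and L.~B. Westrick, \emph{Effectiveness for the dual Ramsey theorem}, arXiv:1710.00070.

\bibitem{NS1}
D.~Normann and S.~Sanders, \emph{On the mathematical and foundational significance of the uncountable}, arXiv:1711.08939.

\bibitem{NS2}
D.~Normann and S.~Sanders, \emph{The strength of compactness in computability theory and nonstandard analysis}, arXiv:1801.08172.

\bibitem{ST}
S.~Sanders and D.~Taranovsky, \emph{Numerical choice, Riemann integration, and Reverse Mathematics}, arXiv:2606.01420.

\bibitem{Simpson}
S.~G. Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
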